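\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Km}{\operatorname{Km}}

\begin{document}
\title[Rigid partners of Calabi--Yau fiber products]{Rigid partners of
Calabi--Yau fiber products with five singular fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove Kapustka's theorem on correspondences between fiber products of
rational elliptic surfaces and rigid Calabi--Yau threefolds. Two counts on the
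base line replace the deformation theory and the case by case study of double
octics. We also treat the configurations that the statement allows but the
original argument does not reach, and we remove one of its three exceptions.
\end{abstract}
\maketitle

\section*{Introduction}

Let $X=S_1\times_{\PP^1}S_2$ be the fiber product of two non-isogenous
semi-stable rational elliptic surfaces. Its small resolutions are Calabi--Yau
threefolds \cite{S}. When $X$ has five singular fibers, Hulek and Verrill
\cite{HV} showed that their middle cohomology consists of a two-dimensional
piece and of classes carried by elliptic ruled surfaces. The first piece looks
like the cohomology of a rigid Calabi--Yau threefold, and in the spirit of the
Tate conjecture one wants a correspondence explaining this. Kapustka
\cite[Theorem 2.7]{K} asserts that one exists when $S_1$ has four singular
fibers and either $S_2$ has four as well, or $S_2$ has a fifth fiber $I_n$. He
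excludes $n=5$, $n=7$, and $n=6$ for $S_2$ of type $62211$.

His proof uses isogenies to reduce to three families with $n=2$, and then passes
to Schoen's Kummer fibrations. These are written as double octics, and their
deformations are computed case by case with the help of \cite{KK}. We keep the
isogenies and the Kummer construction, but read rigidity off the monodromy. One
Euler characteristic gives the two-dimensional piece, and one application of
the Riemann--Hurwitz formula shows that the fixed curve adds nothing to it.
This occupies Sections 1 and 2, which need no equations and replace the whole
argument of \cite{K}. Monodromy computations for Kummer fibrations appear
earlier in \cite{DHNT} and, for the fixed curves, in the work of Burek and
Cynk \cite{BC}.

The statement in \cite{K} also allows six configurations to which its reduction
does not apply. Two of them, the types $72111$ and $53211$ with $n=2$, are
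covered by Section 2 at no extra cost. The other four have $n=3$, $4$ or $8$.
They need further constructions, and Section 3 is there only for their sake.
The constructions have known relatives: complete intersections in joins, due to
Galkin (see \cite{I}), changes of fibration on double quadrics \cite{CM}, and
Jacobians of genus one fibrations with twisted fibers \cite{AGO}.

We work over $\CC$. Since small resolutions need not be projective, a
\emph{Calabi--Yau threefold} means, as in \cite{HV,KK}, a compact Moishezon
threefold with trivial canonical bundle and $b_1=0$. It is always smooth, and it
is rigid when $b_3=2$. We say that $X$ \emph{has a rigid partner} if it is
linked to a rigid Calabi--Yau threefold by a chain of dominant rational maps
between Calabi--Yau threefolds, taken in either direction. The composite of
their graphs is a correspondence inducing an isomorphism on $H^{3,0}$.

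\section{Elliptic surfaces with few singular fibers}

All elliptic surfaces below are rational, relatively minimal and semi-stable,
and have a section. The \emph{type} is the list of the indices $k$ of the
fibers $I_k$; they add up to $12$. We use two classifications. With four
singular fibers there are exactly six surfaces, the \emph{Beauville surfaces}
\cite{B}. Their groups of sections are
\[
\begin{array}{c|c|c|c|c|c}
3333&4422&5511&6321&8211&9111\\ \hline
(\ZZ/3)^2&\ZZ/4\times\ZZ/2&\ZZ/5&\ZZ/6&\ZZ/4&\ZZ/3
\end{array}
\]
and we call the last four \emph{cyclic}. With five singular fibers the types
and the groups of torsion sections are the following \cite{OS}:
\[
\begin{array}{c|c|c|c|c}
72111,\ 54111,&62211,\ 43221,&63111,&44211&42222\\
53211,\ 81111&81111&33321&&\\ \hline
0&\ZZ/2&\ZZ/3&\ZZ/4&(\ZZ/2)^2
\end{array}
\]

\subsection{Isogenies}
Dividing by a section of prime order $p$ multiplies by $p$ the index of each
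fiber whose identity component it meets, and divides the other indices by $p$.
The sum remains $12$, so the multiplied indices add up to $12/(p+1)$. If all
points of order $p$ are sections, any one fiber can be multiplied or divided at
will. The next lemma is a form of the reduction in \cite{K}.

\begin{lem}\label{isog}
\textup{(a)} Fix a singular fiber of a Beauville surface. There is an isogenous
cyclic surface on which this fiber is $I_1$, and one on which it has the
largest index.

\textup{(b)} Fix a fiber $I_n$, $n\neq5,7$, of a surface with five singular
fibers. After an isogeny, either $n\le2$, or $n=3$ and the type is $53211$ or
$43221$, or $n=4$ and the type is $54111$, or $n=8$ and there is no torsion.
\end{lem}
\begin{proof}
(a) List the fibers in a fixed order. The rule above takes $5511$ to $1155$, and
$6321$ to $3612$, $2163$ and $1236$. It takes $9111$ to $3333$, and this to
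every permutation of $9111$. Finally it links $4422$ to $8211$, $2811$ and
$2244$, and $2244$ to $1182$ and $1128$.

(b) Divide $n$ as long as possible. Suppose that $n>2$ and that some section has
prime order $p\mid n$. This section must multiply $n$, so $n=12/(p+1)$ and all
indices are divisible by $p$. Then the type is $42222$, where another section
divides $n$. Hence $n\le 2$ or $n$ is prime to the order of the torsion group,
and the table finishes the proof.
\end{proof}

\subsection{Points of order two}
Let $\Theta_S\to\PP^1$ be the smooth triple cover formed by the points of order
two of $S$. It is simply branched at the fibers of odd index, whose number is
$0$, $2$ or $4$. In the first two cases its components are rational. A section
of order two multiplies all odd indices, so in the third case it can exist only
for the type $81111$. When it does not exist, $\Theta_S$ is irreducible and
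rational.

\begin{lem}\label{RH}
Let $S$ have four odd fibers, over a set $\Sigma$, and no section of order two.
Let $K$ be a smooth rational curve and $K\to\PP^1$ a cover unramified outside
$\Sigma$, with ramification indices at most $2$. If it does not factor through
$\Theta_S$, then $K\times_{\PP^1}\Theta_S$ is irreducible and rational.
\end{lem}
\begin{proof}
If the degree is $d$, then $K$ has $2d-2$ ramification points. So
$4d-2(2d-2)=4$ points of $K$ over $\Sigma$ are unramified. The normalized
product is a triple cover of $K$, simply branched at these four points. It has
no section, so it is connected and has genus zero.
\end{proof}

\section{Rigid Calabi--Yau threefolds}

From now on $S_1$ is a Beauville surface, singular over $\Sigma$, and $X$ has
five singular fibers. Let $U\subset\PP^1$ be the complement of the five points
and $E_i$ the generic fiber of $S_i$. If $S_2$ has five singular fibers, we put
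the fifth one at $t=0$ and call its index $n$. Replacing $S_1$ or $S_2$ by an
isogenous surface does not affect the existence of a rigid partner.

For a variety $V$ put $\cH(V)=\operatorname{Gr}^W_3H^3_c(V,\CC)$, which is
$H^3(V)$ when $V$ is smooth and compact. Since $H^2_c$ has weights at most $2$,
an open subset $V'$ of a threefold $V$ gives an exact sequence
\begin{equation}\label{exc}
0\longrightarrow\cH(V')\longrightarrow\cH(V)\longrightarrow
\bigoplus H^3(\tilde D).
\end{equation}
Here $\tilde D$ runs over smooth compact models of the divisors in
$V\setminus V'$. In particular, removing curves and rational surfaces does not
change $\cH$.

For a smooth proper family of surfaces over $U$ whose $R^1$ has no invariants,
$\cH$ equals $H^1(\PP^1,j_*R^2)$, where $j\colon U\to\PP^1$ is the inclusion
\cite{Z}. The same holds for each isotypic part under a finite group. For a
semisimple local system $\mathcal L$ with local monodromies $\gamma_t$, the
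Euler--Poincar\'e formula reads
\begin{equation}\label{EP}
h^1(\PP^1,j_*\mathcal L)=\sum_t\rk(\gamma_t-1)-2\rk\mathcal L+2h^0(\mathcal L).
\end{equation}
Let $V_i$ be the local system $R^1$ of $S_i$. The $V_i$ are irreducible and
have different singular sets, so $V_1\otimes V_2$ has no invariants. Thus
\[
M=H^1(\PP^1,j_*(V_1\otimes V_2))\quad\text{has dimension}\quad
5\cdot2-2\cdot4=2 .
\]
To prove that a Calabi--Yau threefold is rigid, we embed its $H^3$ in $M$.

\subsection{Correspondences with rigid abelian fibrations}
Let $A$ be an abelian surface over $\CC(t)$ isogenous to $E_1\times E_2$. Near
each of the five points it is the quotient of a semi-abelian family by a period
lattice. The toric rank is two at a common singular point of $S_1$ and $S_2$,
and one otherwise. We compactify by Mumford's construction \cite{M,N}, cutting
$\mathbb R$ at the integers and $\mathbb R^2$ along the lines on which $\xi$,
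$\eta$ or $\xi-\eta$ is an integer. These subdivisions are unimodular, so the
result is a smooth threefold $X_A\to\PP^1$ with reduced fibers. Over a common
point the components are toric. Over a non-common point they form a cycle of
$\nu$ elliptic ruled surfaces, where $\nu$ is the order of vanishing of the
period, and the monodromy is trivial modulo $\nu$.

For $A=E_1\times E_2$ this is a small resolution of $X$. Isogenies are monomial
in the toric charts, so they give dominant meromorphic maps between the $X_A$.
They identify the invariant $2$-forms, which generate the relative canonical
bundles. As $R^1$ has no invariants, every $X_A$ is a Calabi--Yau threefold. The
following is a variant of \cite[\S2]{HV}.

\begin{prop}\label{ab}
If an open set $V\subset X_A$ meets at most one component over each non-common
point, then $\cH(V)\subset M$. In particular $X_A$ is rigid if $\nu=1$ at these
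points.
\end{prop}
\begin{proof}
The components $D_j$ over a non-common point map to one elliptic curve, and the
preimages of loops span $H_3(\tilde D_j,\CC)$. For a fixed loop, the sum of the
preimages moves into a smooth fiber. There it is homologous to zero, since
$H_3$ of that fiber has no coinvariants. A class in $\cH(V)\subset H^3(X_A)$
vanishes on all the $\tilde D_j$ but one, hence on all of them. By \eqref{exc}
it lies in $\cH(X_A|_U)=M$.
\end{proof}

\begin{cor}\label{graph}
Suppose that $m\mid n$ and $E_1[m]\cong E_2[m]$. The quotient $A$ of
$E_1\times E_2$ by the graph has $\nu=n/m$. If $m=n$, then $X$ has a rigid
partner.
\end{cor}
\begin{proof}
Near $0$ we have $E_2=\CC^*/q^{\ZZ}$, with $q$ vanishing to order $n$. The graph
meets the torus $\CC^*$ trivially and contains a point over $q^{1/m}$.
\end{proof}

\subsection{Correspondences through the Kummer construction}
Our subdivisions are invariant under integer translations and under $-1$. So for
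any section $b$ the involution $\iota(x)=b-x$ extends to $X_A$. It preserves the
$3$-form, and its fixed locus is a smooth curve, finite over $\PP^1$. Blowing up
this curve and dividing by $\iota$ gives a Calabi--Yau threefold
$\Km(A,\iota)$, with
\[
H^3(\Km(A,\iota))=H^3(X_A)^\iota\oplus H^1(\operatorname{Fix}\iota).
\]
Take $\iota=-1$ and $\nu=2$. Then $\iota$ preserves both ruled components and
acts by $-1$ on their $H^3$, so the first summand lies in $M$. Therefore
\begin{equation}\label{kum}
\Km(A,-1)\text{ is rigid if $\nu=2$ and all components of $A[2]$ are rational.}
\end{equation}

\begin{prop}\label{two}
If $n=2$, then $X$ has a rigid partner.
\end{prop}
\begin{proof}
If $S_2$ has an odd fiber, use Lemma \ref{isog} to make $S_1$ odd at the same
point. By Corollary \ref{graph} we may assume $E_1[2]\not\cong E_2[2]$, that is,
$\Theta_{S_1}\not\cong\Theta_{S_2}$. By \eqref{kum} for $A=E_1\times E_2$, it
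remains to see that $\Theta_{S_1}\times_{\PP^1}\Theta_{S_2}$ has rational
components. If one of the surfaces has four odd fibers, this is Lemma \ref{RH}.
Otherwise the curve is branched over at most three points, with indices at most
$2$. A component of degree $d$ then has $2g-2\le-2d+3d/2<0$.
\end{proof}

Lemma \ref{isog} and Propositions \ref{ab} and \ref{two} already cover every
case treated by the proof in \cite{K}.

\section{The fibers $I_0\times I_3$, $I_0\times I_4$ and $I_0\times I_8$}

In each remaining case we write down a projective Gorenstein threefold $Y_0$
with trivial canonical class and $H^1(\mathcal O)=0$, find a crepant resolution
$Y$, and show that $H^3(Y)\subset M$.

It suffices to find crepant resolutions locally in the analytic topology.
Indeed, the singularities are then canonical, so outside a finite set $Y_0$ is
locally a Du Val surface times a disc \cite{R}. Over a punctured neighborhood of
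each point of that set, a local crepant resolution is the standard one, and so
the pieces glue. Two kinds of germs will serve as end points:
\begin{itemize}
\item Gorenstein toric germs, among them quotients by abelian subgroups of
$\mathrm{SL}_3$ and double covers with normal crossing branch divisor;
\item germs $ab=h_1\cdots h_r$, where the $h_i$ define smooth plane curves, not
necessarily distinct. Blowing up $a=h_1=0$ removes one factor.
\end{itemize}

\begin{lem}\label{models}
\textup{(a)} A cyclic Beauville surface, or a surface of type $54111$, is
birational to a double plane branched along a line $L$ and a singular cubic $C$,
fibered by the lines through a point outside $L\cup C$. The line $L$ meets $C$
in smooth points, exactly one of them with odd multiplicity. For $54111$ this
point lies on $I_5$, and $L$ is tangent to $C$ on $I_4$.

\textup{(b)} A cyclic Beauville surface is the minimal resolution of a double
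quadric $v^2=g(t,s)$ of bidegree $(2,4)$, where the components of $g=0$ are
rational and dominate both factors. So is a torsion-free surface of type
$81111$, with $I_8$ at $t=0$, and here the branch curve can be taken to be
\[
f(t,x)=(t-x)\,C(t,x),\qquad C(t,x)=(t-x)c(x)+x^4,
\]
where $c$ is a monic cubic and $c(0)\ne0$.
\end{lem}
\begin{proof}
The Weierstrass model is a double cover of the ruled surface $\FF_2$, branched
along the negative section $L$ and a disjoint trisection $C$. At $I_k$ the curve
$C$ consists of the germ $x^2=t^k$ and a third branch. For $2j\le k$, performing
$j$ elementary transformations at the singular point turns the germ into
$x^2=t^{k-2j}$. It also raises $L^2$ by $j$ and makes $L$ meet the third branch
with multiplicity $j$.

(a) Take $j=3$ at $I_9$, and $j=2,1$ at the first two fibers of $8211$, $6321$
and $5511$. For $54111$ take $j=2$ at $I_4$ and $j=1$ at $I_5$. Now $L^2=1$, so
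we are on $\FF_1$, and $C\sim3L$. If $C$ contained the exceptional curve, that
would be a section of order two missing $L$. But for $8211$ and $6321$ this
section is the third branch at the second fiber. Contract the exceptional curve.

(b) For $9111$, $5511$ and $81111$ take all $j$ maximal. Then $L^2=2$, and $C$
is irreducible with $C\cdot L=4$. On $\FF_2$ such a curve would meet the
negative section negatively. So we are on $\PP^1\times\PP^1$, with $L$ the
diagonal and $C$ of bidegree $(1,3)$. For $81111$ they meet only at the origin,
which gives the formula. For $8211$ and $6321$ use Beauville's pencils
$(s+y)(sy+1)=tsy$ and $(1+s)(1+y)(s+y)=tsy$. Their discriminants in $y$ are
\[
\bigl(ts-(s+1)^2\bigr)\bigl(ts-(s-1)^2\bigr)\quad\text{and}\quad
\bigl(ts-(1+s)^2\bigr)^2-4s(1+s)^2,
\]
and the last curve is parametrized by $\sqrt s$.
\end{proof}

In these models the branch curve meets each fiber with multiplicities at most
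two.

\subsection{Correspondences with rigid bidouble covers}

\begin{prop}\label{four}
If $n=4$ and $S_2$ has type $54111$, then $X$ has a rigid partner.
\end{prop}
\begin{proof}
Let $I_5$ lie over $t_5$, and take $S_1$ cyclic with $I_1$ over $t_5$. Let
$x_iC_i(x_i,t,z)$ be the quartics of Lemma \ref{models}(a). Define
$Y_0\subset\PP(1,1,1,1,2,2)$ by
\[
u^2=x_1C_2,\qquad v^2=x_2C_1 .
\]
It is a double cover of the Kummer threefold $w^2=x_1C_1x_2C_2$.

\emph{Resolution.} Over the line $t=z=0$ the cover $Y_0\to\PP^3$ is \'etale
except at two points, where the equation is $v^2=C_i(\xi^2,t,z)$. Adding
multiples of $\xi^2$ to $t$ and $z$ moves a double point of $C_i$ to $(1:0:0)$.
This gives $v^2=\xi^2c_2(t,z)+c_3(t,z)$, with $c_k$ a form of degree $k$. The
blow-up of the double curve $v=t=z=0$ is crepant, with equation
$v^2=\xi^2c_2(\theta)+\rho c_3(\theta)$, $\theta\in\PP^1$. Over the origin it is
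singular only at roots of $c_3$. If $c_2\ne0$ at such a root, the germ is
$ab=\rho\theta^j$. If $c_2=0$, the root corresponds to a line in $C_i$, so it is
simple and the germ is $v^2=\theta\rho'$.

Away from $t=z=0$, say for $z=1$, we have
$Y_0=(\cC_1\times_{\mathbb A^1}\cC_2)/\Gamma$. Here $\cC_i$ is the family of
nodal curves $q_i^2=C_i(p_i^2,t,1)$ of genus two, and $\Gamma=(\ZZ/2)^2$ is
generated by the sign changes of $(p_1,q_2)$ and of $(q_1,p_2)$. A generator
fixing a node of a fiber exchanges its branches. Resolve the surfaces $\cC_i$
minimally. The product then has only nodes $ab=a'b'$, and an element fixing one
of them exchanges both pairs $a,b$ and $a',b'$ or neither. So $\Gamma$ lifts to
a small resolution. It preserves the $3$-form, and the quotient has Gorenstein
abelian quotient singularities.

\emph{Cohomology.} The $H^1$ of a compact smooth fiber of $\cC_i$ is $V_i$ plus
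a part that is even in $p_i$ and odd in $q_i$. So the invariant part of $R^1$ of
the product is zero, and that of $R^2$ is $V_1\otimes V_2\oplus\CC^2$. By
\eqref{exc}, it remains to show that the exceptional divisors and the components
of the five special fibers have $b_1=0$.

The horizontal exceptional divisors are ruled over the singular curves
$x_1=C_2=0$ and $x_2=C_1=0$. The first is the double cover
$v^2=x_2\,C_1(0,t,z)$ of the cubic $C_2$, whose components are rational. On the
normalization of $C_2$, the function $x_2$ has one zero of odd order. The form
$C_1(0,t,z)$ has one root of odd order. It lies in $\Sigma$, where $S_2$ is odd,
so its fiber cuts out a divisor of shape $2a+b$. Thus there are at most two
branch points, and the curve has rational components. The same argument applies
to the second curve, because $S_1$ is odd at $t_5$.

The divisors contracted to points of $Y_0$ are rational. Every other divisor in
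question is the image of a product $K_1\times K_2$ of fiber components of the
resolved $\cC_i$. At an odd fiber of $S_i$ all $K_i$ are rational, which settles
$t_5$. At the other four points every $K_2$ is $\Gamma$-stable, as the fiber is
irreducible apart from one exceptional curve over $0$. An irrational $K_1$ is
stable too, and $K_2$ is irrational only over $0$, where $K_1$ is the whole
fiber. So if either factor is irrational, the image is
$(K_1\times K_2)/\Gamma$. It has $b_1=0$, since both $K_i/\Gamma$ are rational.
\end{proof}

\subsection{Correspondences with rigid Jacobian fibrations}
Here $n=8$, the surface $S_2$ has no torsion, and $S_1$ is cyclic. We first
dispose of the case left out by Lemma \ref{RH}.

\begin{lem}\label{congr}
If $E_1[2]\cong E_2[2]$, then $X$ has a rigid partner.
\end{lem}
\begin{proof}
The type of $S_1$ is $9111$ or $5511$. So modulo $4$ both monodromies are given
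by four transvections $\gamma_j=1+\langle\,\cdot\,,v_j\rangle v_j$ with product
$1$. After a cyclic renumbering, $v_1\ne v_2$ modulo $2$. Choose signs so that
$\langle v_1,v_2\rangle=1$, and identify $E_1[4]$ with $E_2[4]$ by these bases.
This lifts the given isomorphism and matches $\gamma_1$ and $\gamma_2$.
Replacing $v_j$ by $v_j+2w$ adds the scalar $2\langle v_j,w\rangle$ to
$\gamma_j$. So the two versions of $\gamma_3,\gamma_4$ differ by scalars
$2\delta_3,2\delta_4$, and $\delta_3\gamma_4+\delta_4\gamma_3=0$ modulo $2$.
Since $\gamma_3\ne\gamma_4$ modulo $2$, both $\delta_j$ are even. Hence
$E_1[4]\cong E_2[4]$.

The quotient $A$ by the graph has $\nu=2$, and there is an exact sequence
\[
0\to E_1[2]\to A[2]\to E_2[8]/E_2[4]\to0 .
\]
A splitting would lift to the graph of an isomorphism $E_1[8]\cong E_2[8]$, and
Corollary \ref{graph} would apply. Assume there is none. The monodromy orbits in
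$A[2]\setminus E_1[2]$ have sizes divisible by $3$. An orbit of size $3$ would
have sum zero and give a splitting. So $A[2]$ has at most four components. At
each point of $\Sigma$ the monodromy is an involution fixing at least $4$ of the
$16$ points. Therefore $\sum(2g-2)\le-32+4\cdot6=-8$, all components are
rational, and \eqref{kum} applies.
\end{proof}

\begin{prop}\label{eight}
If $n=8$ and $S_2$ has no torsion, then $X$ has a rigid partner.
\end{prop}
\begin{proof}
We may assume $E_1[2]\not\cong E_2[2]$. Take $f$ and $g$ from Lemma
\ref{models}(b); all formulas are to be read homogeneously. The double cover
$Z_0\colon w^2=f(t,x)g(t,s)$ of $(\PP^1)^3$ has a crepant resolution
$\Km(E_1\times E_2,\iota)$. At each of the five points $f(t,\cdot)$ has exactly
one double root, so the fiber of $Z_0$ is rational. Hence $\cH(Z_0)=M$.

Write $g=g_0+2g_1t+g_2t^2$ and $\Delta(s)=g_1^2-g_0g_2$. If $g(\cdot,s)$ has a
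double root, the two sections $v=\pm\sqrt g$ meet over it. Torsion sections do
not meet on smooth fibers, so this root lies in $\Sigma$. In particular
$g_1\ne0$ at the four simple roots of $g_0$. Put
\[
T=\tfrac12g_t(x,s)+\frac{g(x,s)}{t-x},\qquad
Q=Tx^4+c(x)g(x,s)-\tfrac12x^4g_t(x,s).
\]
Taylor expansion of $g$ at $t=x$ gives
\[
T^2-\Delta=\frac{g(x,s)\,g(t,s)}{(t-x)^2},\qquad
Q=\frac{g(x,s)\,f(t,x)}{(t-x)^2}.
\]
Let $Z_1$ be the double cover $w^2=(T^2-\Delta)Q$, with $T$ finite. Its part
$g(x,s)\neq0$ is thus an open subset of $Z_0$.

The terms in $x^5$ cancel, so $Q=b_0+b_1x+b_2x^2+b_3x^3+(b_4+T)x^4$ with
quartics $b_i(s)$. Here $b_0=c(0)g_0$, and $b_1=2c(0)g_1\ne0$ at the roots of
$b_0$. So $x=0$ is never a multiple root of $Q$, and $\partial Q/\partial T\ne0$
at every multiple root. Moreover $Q$ is a square for only finitely many $(T,s)$.
Indeed, this determines $T$ and forces $8b_0^2b_3-4b_0b_1b_2+b_1^3=0$, which
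fails at the roots of $b_0$.

Let $I,J$ be the classical invariants of the quartic $Q$, and let $Y_0$ be
\[
y^2=(T^2-\Delta)R,\qquad R=r^3-27Ir-27J .
\]
This is the Jacobian of $Z_1$ over the $(T,s)$-surface. There is a map
$Z_1\dashrightarrow Y_0$ of degree four, finite over the locus of smooth fibers
\cite{W}. We view $Y_0$ as a double cover of a $\PP^1$-bundle over $\FF_4$,
giving $T,r,y$ the degrees $4,4,10$ in $s$, and using
$\zeta=1/T$, $\zeta^2r$, $\zeta^4y$ at $T=\infty$. Then $dr\,dT\,ds/y$ generates
the canonical sheaf. Near a base point where $Q$ has a simple root, moving that
root to infinity identifies $Z_1$ with $Y_0$.

\emph{Resolution.} Over $T=\infty$ the branch divisor is
$r^3+\alpha\zeta^3r+\alpha'\zeta^5$. At $\zeta=0$ the functions $\alpha,\alpha'$
are nonzero constant multiples of $b_0$ and $8b_0b_2-3b_1^2$. For $b_0\ne0$ we
get $E_7$ times a disc. At a root of $b_0$ we can choose coordinates with
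$\alpha=s$ and $\alpha'=1$. Three blow-ups of the triple curve $r=\zeta=0$, all
crepant, turn the branch divisor successively into
\[
\zeta(r^3+s\zeta r+\zeta^2),\qquad r\zeta(r+s\zeta+\zeta^2),\qquad
r\zeta(r+s+\zeta).
\]
It now has normal crossings, here and in the other charts.

For finite $T$ with $T^2\ne\Delta$, the threefold $Z_1$ is smooth with reduced
fibers. So it has local sections, and is locally a small resolution of $Y_0$.

A point of the curve $N=\{T^2=\Delta\}$ orders the roots $z_1,z_2$ of
$g(\cdot,s)$, so $N$ is birational to $\{g=0\}$. Substituting
$T=g_2(z_2-z_1)/2$ gives
\begin{equation}\label{QN}
Q|_N=-g_2\,(x-z_2)\,C(z_1,x).
\end{equation}
There are three cases.

(i) $\Delta=0$. Then $z_1=z_2\in\Sigma$, and $x=z_1$ is a simple root of $Q$.
For $x\ne z_1$ the Kummer threefold resolves $Z_1$, and the divisors over our
point are rational components of its fiber over $z_1$. Near $x=z_1$, $Z_1$ is
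the quotient of $\{v^2=T^2-\Delta\}\times\CC$ by the sign change of $v$ and
$\sqrt Q$. Resolve the Du Val surface first and then the quotient.

(ii) $\Delta\ne0$ and $Q$ has a simple root. Put $\tau=T-\sqrt\Delta$. At a
simple root the branch divisor has normal crossings. At a multiple root $Z_1$ is
$w^2=\tau(\tau+h)$, that is $ab=h^2$, where $h$ is \eqref{QN} up to a unit. The
curve $C(z_1(s),x)=0$ is locally $x^i=s^j$ with $i,j\le2$, so $h$ has smooth
branches.

(iii) $\Delta\ne0$ and $Q$ has no simple root. By \eqref{QN} it has two double
roots, so nearby it is a product of two quadratics. Their discriminants are, up
to units, $\tau-\sigma_1(s)$ and $\tau-\sigma_2(s)$. Again by \eqref{QN},
$\sigma_2=\sigma^2$ is a square and $\sigma_1$ vanishes to order one or two. At
the double root of the resolvent $R$, the equation of $Y_0$ is
$y^2=\tau(r^2-(\tau-\sigma_1)(\tau-\sigma^2))$. With $\tau=v^2$ this is the
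quotient of
\[
ab=(v-\sigma)(v^2-\sigma_1)(v+\sigma)
\]
by $(a,b,v)\mapsto(b,a,-v)$. Blow up both $a=v-\sigma=0$ and $b=v+\sigma=0$.
What remains is $a'b'=v^2-\sigma_1$, which is smooth or a node whose rulings the
involution preserves. So there is an equivariant crepant resolution, and we
resolve its quotient.

\emph{Cohomology.} The divisors of $Y$ over points of $\FF_4$ are rational. So
are those over $T=\infty$, since the diagram $E_7$ has no symmetry. The divisors
over $N$ are ruled over components of $N$ or of the curve $\{R=0\}$ above $N$.
The roots of \eqref{QN} are generically distinct, as $z_1$ is nonconstant and
$z_2$ is a simple root when it equals $0$. So the latter curve is birational to
$N\times_{\PP^1}\Theta_{S_2}$, which has rational components by Lemma \ref{RH}.
Over any other component of the discriminant the general fiber is irreducible
and rational. There $H_3$ of the divisor is spanned by preimages of loops, and
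these bound because $\FF_4$ is simply connected.

By \eqref{exc}, $H^3(Y)$ therefore equals $\cH$ of the union of the smooth
fibers. The finite map embeds it in $\cH(Z_1)$. On $g(x,s)=0$ the equation of
$Z_1$ is $w^2=x^4(T-\frac12g_t)^2(T+\frac12g_t)$, which defines rational
surfaces. Hence $\cH(Z_1)\subset\cH(Z_0)=M$.
\end{proof}

\subsection{Correspondences with rigid intersections of two cubics}
A \emph{chain} of length $m$ is a section followed by $m-1$ consecutive
components of a fiber. Contracting disjoint chains of total length nine presents
the surface as a pencil of plane cubics with at worst nodes. A chain of length
$m$ becomes a base point of multiplicity $m$. For $m\ge2$ this point is a node
of exactly one member, whose branches meet the other members with multiplicities
$1$ and $m-1$.

In the following table $a_i,b_i,c_i$ are the components of the first three
fibers. Each generator of the group of sections is recorded by the components it
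meets.
\[
\begin{array}{c|l|l|c}
\text{type}&\text{generators}&\text{chains}&\text{special}\\ \hline
9111&P=(3)&(O,a_0,a_1),(P,a_3,a_4),(2P,a_6,a_7)&a\\
6321&P=(1,1,1)&(O,a_0,a_1),(3P,a_3,a_4),(2P,b_2,b_1)&a\\
8211&P=(2,1)&(O,a_0,a_7),(2P,a_4,a_5),(P,a_2),(3P)&a\\
5511&P=(2,1)&(O,b_0,b_1),(3P,a_1,a_2),(2P,a_4),(4P)&a\\
53211&P=(1,1,1)&(O,a_0,a_4),(2P,b_2,b_1),(3P,c_1),(6P)&c\\
43221&P=(1,1,1,0),&(P',a_2,a_1),(2P+P',b_2,b_1),&c\\
&P'=(2,0,1,1)&(O,c_0),(3P)&
\end{array}
\]
The generators are torsion, except that $P$ has height $1/30$ and $1/12$ in the
last two cases \cite{OS}. Shioda's formula \cite{SS} gives the height of a
section $P\neq O$ as $2+2P\cdot O-\sum i(k-i)/k$. It yields the second column,
and, applied to differences, it shows that the sections in each row are
disjoint. For $5511$ either $I_5$ may be taken as the first fiber. We read off
three properties.
\begin{itemize}
\item All nodes of the member marked \emph{special} are base points, and the
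double base point, if there is one, is among them.
\item For the last two types the member $I_3$ is irreducible, and its node is a
triple base point.
\item For the last four types, a component of any other member contains at most
one branch of a node that is a base point.
\end{itemize}

\begin{prop}\label{three}
If $n=3$ and $S_2$ has type $53211$ or $43221$, then $X$ has a rigid partner.
\end{prop}
\begin{proof}
By Lemma \ref{isog} take $S_1$ cyclic, with its special member over the same
point $t_*$ as that of $S_2$. By Corollary \ref{graph} assume
$E_1[3]\not\cong E_2[3]$. Let $F_0,F_1$ and $G_0,G_1$ span the two pencils, and
define $Y_0\subset\PP^5$ by
\[
F_0(u)=G_0(x),\qquad F_1(u)=G_1(x),\qquad u,x\in\CC^3 .
\]
Remove the lines joining base points of the two pencils. The rest, $Y^\circ$, is
an \'etale $\mu_3$-cover of the open set $X^\circ\subset X$ obtained by deleting
the chains from both surfaces.

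\emph{Resolution.} The threefold $Y^\circ$ has only nodes. At a point of one of
the lines we may assume, by symmetry, that $x\ne0$ is a base point, say of
multiplicity $m$. If $m=1$, then $Y_0$ is smooth there. Otherwise change the
basis of the pencils so that $G_0$ is singular at $x$. There are local
coordinates $y$ and $G_1$ with $G_0=y(G_1-\beta y^{m-1})$ for a unit $\beta$. So
$Y_0$ is the hypersurface
\[
F_0(u)-yF_1(u)+\beta y^m=0 .
\]
Near a node of the plane curve $F_0=0$, the Morse lemma gives
$F_0-\tau F_1=ab+\epsilon\tau^d$, with $\epsilon$ a unit and $d\le3$.

For $u\ne0$, the singular points on our lines lie over such nodes. If $\rho$ is
the scale of $u$, the equation is $ab+\epsilon y^d+\rho^{-3}\beta y^m=0$. By the
splitting lemma this is $ab=y^{\min(d,m)}h$, where $h$ is a unit or defines a
smooth curve.

For $u=0$ and $m=3$, blow up this triple point. The exceptional divisor is the
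rational cubic surface $F_0(u)+\beta(0) y^3=0$. At its singular points the
threefold is $ab=y^d(\epsilon\rho^d+\beta y^{3-d})$, and the last factor is
again a unit or defines a smooth curve.

For $u=0$ and $m=2$ we are over $t_*$, so $F_0$ has a node at a base point, say
$u_1=u_2=0$. Write $F_0=u_1u_2u_3+k(u_1,u_2)$ and blow up the double line
$y=u_1=u_2=0$. In the chart $u_2=u_1w$ we get
\[
y(\tilde F_1-\beta y)=u_3w+u_1k(1,w),\qquad \tilde F_1\in(u_1,u_3)^2 .
\]
Over the origin this is singular only if $w=k(1,0)=0$. Then the right side is
$w$ times a coordinate, and blowing up $y=w=0$ gives a smooth threefold. The
other chart is symmetric.

All these steps are crepant. Their exceptional divisors are rational, since the
branches of a node are not permuted along a line. So $H^3(Y)=\cH(Y^\circ)$.

\emph{Cohomology.} The invariant part is $\cH(X^\circ)$, which lies in $M$ by
Proposition \ref{ab}. Let $\chi$ be a nontrivial character of $\mu_3$. We show
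that the $\chi$-part vanishes.

Choose $t$ with $\infty\in U$. Let $K_{1,t}$ be the smooth compact model of
$\{F_0=t,\ F_1=1\}\subset\CC^3$, and define $K_{2,t}$ likewise. These are triple
covers of the normalized members, ramified at the branches that meet the other
members with multiplicity prime to $3$. The fiber of $Y^\circ$ is birational to
$(K_{1,t}\times K_{2,t})/\mu_3$.

Over $t_*$ the cover of every component is ramified, hence connected. So the
covers of the smooth members are connected, and so is the cover of the member
$I_3$ over $0$. Over the other three points each component carries at most two
branch points. This is clear for a pencil with three triple base points.
Otherwise a component has at most one ramified branch of a node, and if it has
one it cannot contain both the simple and the double base point, as the
multiplicities add up to a multiple of $3$. Thus over each point the covers of
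the components are all connected or all have rational components. In both cases
the $\chi$-part of $H^3(\tilde D)$ in \eqref{exc} vanishes. It remains to prove
\[
H^1\bigl(\PP^1,j_*\mathcal Hom(\cU_2,\cU_1)\bigr)=0,\qquad
\cU_i=H^1(K_{i,t})_\chi .
\]

If $S_1$ has type $9111$ or $6321$, the covers of its smooth members are
\'etale, so $\cU_1=0$. Otherwise both $\cU_i$ have rank two. At a finite point
$t\ne t_*$ the covers degenerate to nodal curves: at a triple base point that is
a node, the surface $ab=t^3$ is covered by $a'b'=t$. So the monodromy is
unipotent. At $0$ it is trivial, because the only vanishing cycle is
$\mu_3$-invariant. At $\infty$ it is the same scalar for both $\cU_i$. Hence the
two monodromies at $t_*$ have equal determinants. Both have the eigenvalue $1$,
since the component through the simple base point has three branch points and
its cover has genus one.

So at each point of $\Sigma$ the two monodromies have the same characteristic
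polynomial, and $\rk(\gamma_t-1)\le2$ on $\mathcal Hom(\cU_2,\cU_1)$. By
\eqref{EP}, $h^1\le2h^0$. Finally, $\cU_i$ is the cohomology of a twice
punctured elliptic curve with coefficients in $\chi$. Reduce the coefficients
modulo $1-e^{2\pi i/3}$ and take Euler characteristics: the semisimplified
reduction of $\cU_i$ is $E_i[3]$. These modules are absolutely irreducible, since
the monodromy is generated by unipotents and there is no section of order three.
They are not isomorphic, so $h^0=0$.
\end{proof}

We can now collect the cases.

\begin{thm}
Let $S_1$ be a Beauville surface, $S_2$ a semi-stable rational elliptic surface
with section, and $\hat X$ a small resolution of $X=S_1\times_{\PP^1}S_2$.
Suppose that one of the following holds.
\begin{itemize}
\item $S_2$ is a Beauville surface, and exactly three singular fibers are common
to $S_1$ and $S_2$.
\item $S_2$ has five singular fibers, four of them are common, and $X$ has no
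fiber $I_0\times I_5$ or $I_0\times I_7$.
\end{itemize}
Then there is a correspondence between $\hat X$ and a rigid Calabi--Yau
threefold that induces an isomorphism on $H^{3,0}$.
\end{thm}
\begin{proof}
In the first case Lemma \ref{isog}(a) makes both non-common fibers $I_1$, and
Proposition \ref{ab} applies. In the second, Lemma \ref{isog}(b) leaves
$n=1,2,3,4,8$, settled by Propositions \ref{ab}, \ref{two}, \ref{three},
\ref{four} and \ref{eight} respectively.
\end{proof}

\begin{rem}
The type $62211$ with a fiber $I_0\times I_6$, excluded in \cite{K}, is
isogenous to $43221$ with $n=3$ and is therefore included. We do not know
whether the conclusion holds for $n=5$ and $n=7$.
\end{rem}

\end{document}
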